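\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\one}{\mathbf 1}
\newcommand{\tnu}{\tilde\nu}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Err}{Error}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Bx}{Box}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Cum}{Cum}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\avg}{avg}

\title[The optimal error term]{The Optimal Error Term in the Generalized L\'evy--Khintchine Theorem}
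\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aggarwal and Ghosh proved that the best approximations of almost every real matrix equidistribute, for any block decomposition and any norms. With $D+1$ blocks, the number of height at most $e^T$ is asymptotic to a multiple of $T^D$. This settled a conjecture of Y.~Cheung, and they asked for an effective version.

We determine the error exactly, for all decompositions and all norms, and with geometric and congruence constraints. The true main term is a polynomial of degree $D$. The remainder satisfies a central limit theorem and a law of the iterated logarithm with positive variance, so its order is $\sqrt{T^D\log\log T}$. In Cheung's setting, the denominators of almost every $\theta\in\R^m$ satisfy $q_l\sim C\exp(c\,l^{1/m})$ if and only if $m\ge3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

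Let $p_l/q_l$ be the convergents of the continued fraction of a real number $\theta$. Khintchine and L\'evy showed that almost surely
\[
\log q_l\sim\frac{\pi^2}{12\log2}\,l .
\]
Philipp and Stackelberg \cite{PS} found the exact size of the error by proving a law of the iterated logarithm.

In higher dimensions, best approximations take the place of convergents. For $\theta\in\R^m$, call $(p,q)\in\Z^m\times\mathbb N$ a best approximation if $\pm(p,q)$ are the only nonzero integer solutions of
\[
|q'|\le q,\qquad |p_i'+\theta_iq'|\le|p_i+\theta_iq|\quad(1\le i\le m).
\]
Let $q_l$ be their denominators in increasing order. Y.~Cheung conjectured that $(\log q_l)^m/l$ tends almost surely to a positive constant. Aggarwal and Ghosh \cite{AG} deduced this from an equidistribution theorem for matrices whose rows and columns are split into blocks. Their theorem also extends work of Cheung and Chevallier \cite{CC} and of Shapira and Weiss \cite{SW}. It gives no rate, and they leave the following problem open in \cite[\S1]{AG}.

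\begin{question}
What is the error term in the generalized L\'evy--Khintchine theorem, and in the equidistribution theorem behind it?
\end{question}

Theorem~\ref{main} answers this question. In Cheung's setting it gives the following.

\begin{thm}\label{cheung}
For each $m\ge1$ there are a polynomial $P$ of degree $m$ and a constant $\sigma>0$ such that, for almost every $\theta\in\R^m$ and both signs,
\[
\limsup_{l\to\infty}\ \pm\frac{\log q_l-P^{-1}(l)}{l^{1/m-1/2}\sqrt{\log\log l}}=\sigma .
\]
Here $P^{-1}$ is the inverse of $P$ near $+\infty$. If $m\ge3$, there are $c,C>0$ such that $q_l\sim C\exp(c\,l^{1/m})$ for almost every $\theta$. If $m\le2$, almost no $\theta$ satisfies a formula of this shape.
\end{thm}

\begin{rem}
With one block of rows and one block of columns, the underlying flow has one parameter. In that case Aggarwal and Ghosh \cite{AG2} obtained the error $O(T^{1/2}\log^{3/2+\epsilon}T)$ and a central limit theorem, also for some fractal measures. They treated the Doeblin--Lenstra law in \cite{AG3}. With more blocks we know of no earlier error term.

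Two neighbouring problems have been studied. Bj\"orklund, Fregoli and Gorodnik \cite{BFG2} proved a central limit theorem for the number of solutions of $q\|q\theta_1\|\|q\theta_2\|<b$. Illarionov \cite{Il} found the average number of relative minima of three-dimensional integer lattices.
\end{rem}

\begin{rem}
We borrow several ideas. Counting best approximations with a bounded function that is continuous on average comes from \cite{AG2}. The thickening argument is due to Kleinbock and Margulis \cite{KM1,KM2}. Decorrelation on the whole cone, and the intermediate spaces used to prove it, are due to Bj\"orklund, Fregoli and Gorodnik \cite{BFG1}. Our induction follows \cite{BEG,BG2}, and our use of cumulants follows \cite{BG1}. We prove the decorrelation estimate afresh because we need discontinuous functions, congruence covers and explicit dependence on the order. The remaining ingredients are a polynomial expansion produced by the walls of the cone, a proof that the variance is positive, and a Fourier argument that handles arbitrary norms.
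\end{rem}

\subsection*{Structure of the Paper}
Sections~\ref{s:main} and~\ref{s:cor} state the main theorem and its corollaries, and Section~\ref{s:not} sets up notation. Section~\ref{s:count} writes the count as an integral along a diagonal orbit. Sections~\ref{s:equi} and~\ref{s:dec} contain the dynamical estimates. Section~\ref{s:ties} deals with ties between numerators. Section~\ref{s:mean} computes the mean and the variance, and Section~\ref{s:final} proves the limit laws.

\section{Main Result}\label{s:main}

\subsection{Definitions}
The setting is that of \cite{AG}. Fix $m=m_1+\dots+m_k$ and $n=n_1+\dots+n_r$, and put
\[
d=m+n,\qquad D=k+r-1,\qquad (d_1,\dots,d_{k+r})=(m_1,\dots,m_k,n_1,\dots,n_r).
\]
We write $v\in\R^d$ either as $(x,y)\in\R^m\times\R^n$ or in blocks $v_b\in\R^{d_b}$. The first $k$ blocks are called \emph{upper} and are indexed by $i$. The others are called \emph{lower} and are indexed by $j$. Each block carries an arbitrary norm, and a vector made of several blocks is given the largest of their norms. Put
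\[
\Bx(v)=\{w:\|w_b\|\le\|v_b\|\text{ for all }b\},\qquad \Err(v)=\prod_b\|v_b\|^{d_b}.
\]
For a real $m\times n$ matrix $\theta$, let $\Lambda_\theta=\{(p+\theta q,q):p\in\Z^m,\ q\in\Z^n\}$.

\begin{defn}
A nonzero vector $v$ of a lattice $\Lambda$ is \emph{minimal} if $\Lambda\cap\Bx(v)=\{0,\pm v\}$. A pair $(p,q)$ with $q\ne0$ is a \emph{best approximation} of $\theta$ if $(p+\theta q,q)$ is minimal in $\Lambda_\theta$.
\end{defn}

Fix $\varepsilon$ so that $\Bx(v)$ has volume greater than $2^d$ whenever $\Err(v)\ge\varepsilon$.

\subsection{Natural Objects and Measures}
Fix a coordinate $1\le\iota\le d$. Let $\mathcal E$ be the space of unimodular lattices containing $\mathbf e_\iota$ as a primitive vector, and let $\mathbb S$ be the product of the unit spheres of the blocks.

Suppose that $\Err(v)$ and the $\iota$-th coordinate of $v$ are nonzero. Put $\Proj(v)=(v_b/\|v_b\|)_b$. Define $M(v)\in\SL_d(\R)$ as the composition of two maps. The first divides the $b$-th block by $\|v_b\|$. The second sends $\Proj(v)$ to $\pm\mathbf e_\iota$, keeping the sign of the $\iota$-th coordinate, and is a positive scalar on the span of the other basis vectors. If $v$ is primitive in $\Lambda$ and has integer coordinates $(p,q)$, set
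\[
\Theta(\Lambda,v)=\bigl(M(v)\Lambda,\ \Proj(v),\ \Err(v),\ (p,q)\bigr).
\]
For minimal $v$ this lies in $\mathcal Z=\mathcal E\times\mathbb S\times[0,\varepsilon]\times\widehat\Z^d_{\rm prim}$.

Give $\mathcal E$ and $\widehat\Z^d_{\rm prim}$ their invariant probability measures and $[0,\varepsilon]$ Lebesgue measure. Give each sphere the radial projection of Lebesgue measure on its unit ball. Let $\tnu$ be the restriction of the product measure to the values of $\Theta$ at minimal vectors. For $f:\mathcal Z\to\R$ put
\[
S_Tf(\theta)=\sum_{\|q\|\le e^T}f\bigl(\Theta(\Lambda_\theta,(p+\theta q,q))\bigr),
\]
where the sum runs over the best approximations at which $\Theta$ is defined. The main theorem of \cite{AG} states that, for almost every $\theta$ and all bounded continuous $f$,
\begin{equation}\label{AG}
\lim_{T\to\infty}\frac{S_Tf(\theta)}{T^D}=\frac{c_D\,\tnu(f)}{D!\,\zeta(d)},\qquad
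c_D=\sum_{J\subset\{1,\dots,r\}}(-1)^{r-|J|}\Bigl(\sum_{l\in J}n_l\Bigr)^D .
\end{equation}

To obtain a rate we must quantify the regularity of $f$.

\begin{defn}
A function on $\mathcal Z$ is \emph{admissible of level $N$} if it is a finite sum of products $f_0\one_A$ of the following kind.
\begin{itemize}
\item $f_0$ is real and bounded, and depends on the last coordinate only modulo $N$. It is H\"older in the other three, where $\mathcal E$ has a metric induced by a right-invariant Riemannian metric on the stabilizer of $\mathbf e_\iota$.
\item $A$ is defined by finitely many conditions. Each restricts $\Err$ to an interval, or prescribes the sign of a linear form on one of the spheres.
\end{itemize}
\end{defn}

\subsection*{Main Theorem}
We write $\PP$ and $\E$ for probability and expectation when the entries of $\theta$ are independent and uniform in $\R/N\Z$.

\begin{thm}\label{main}
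Fix any decomposition and any norms, and let $f$ be admissible of level $N$. There are a polynomial $P_f$ of degree at most $D$ and constants $\sigma_f\ge0$ and $\delta>0$ with the following properties.
\begin{enumerate}
\item $\E S_Tf=P_f(T)+O(e^{-\delta T})$, and the coefficient of $T^D$ in $P_f$ is $c_D\tnu(f)/(D!\,\zeta(d))$.
\item For Lebesgue almost every $\theta$ and both signs,
\[
\limsup_{T\to\infty}\ \pm\frac{S_Tf(\theta)-P_f(T)}{\sqrt{2T^D\log\log T}}=\sigma_f .
\]
\item $T^{-D/2}(S_Tf-P_f(T))$ converges in law to the centred normal distribution with variance $\sigma_f^2$.
\item If $\tnu(f)\ne0$, then $\sigma_f>0$.
\end{enumerate}
\end{thm}

\begin{rem}
Countably many admissible functions determine weak convergence on $\mathcal Z$, so the theorem contains \eqref{AG}. When $\tnu(f)=0$ the variance can vanish, as it does for odd $f$. We do not classify such functions.
\end{rem}

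\section{Corollaries}\label{s:cor}

\subsection{Counting Best Approximations}
Let $\mathcal N(\theta,T)$ be the number of all best approximations with $\|q\|\le e^T$, counted up to sign.

\begin{cor}\label{count}
Parts (1)--(3) of Theorem~\ref{main} hold for $\mathcal N(\theta,T)$, with a polynomial $P$ of leading coefficient $c_D\tnu(\mathcal Z)/(2\,D!\,\zeta(d))>0$ and with positive variance.
\end{cor}

\begin{proof}
Take $\iota=1$ and $f=1/2$. Almost surely, $S_Tf$ counts the best approximations for which no block of $q$ vanishes. We have $\tnu(\mathcal Z)>0$ by \cite[\S8]{AG}, so $\sigma_f>0$. If some blocks of $q$ vanish, they vanish on the whole box. Such pairs are therefore the best approximations of the matrix obtained by deleting those columns. The theorem applies to that matrix with a smaller $D$, so these pairs contribute a polynomial of lower degree and a remainder of lower order.
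\end{proof}

\subsection{Generalized L\'evy--Khintchine Theorem}
List the best approximations up to sign, with $\|q_l\|$ nondecreasing.

\begin{cor}
There is $\sigma>0$ such that, for almost every $\theta$ and both signs,
\[
\limsup_{l\to\infty}\ \pm\frac{\log\|q_l\|-P^{-1}(l)}{l^{1/D-1/2}\sqrt{\log\log l}}=\sigma .
\]
If $D\ge3$, then $\|q_l\|\sim C\exp(c\,l^{1/D})$ almost surely, with $c,C>0$ independent of $\theta$. If $D\le2$, then almost surely $\log\|q_l\|-c\,l^{1/D}$ is unbounded for every $c$.
\end{cor}

\begin{proof}
We have $\log\|q_l\|\le T$ if and only if $\mathcal N(\theta,T)\ge l$. Hence Corollary~\ref{count} shows that $\pm(P(\log\|q_l\|)-l)/\sqrt{l\log\log l}$ has the same positive upper limit for both signs. The mean value theorem gives the first claim. The others follow from the expansion $P^{-1}(l)=c\,l^{1/D}+\log C+O(l^{-1/D})$.
\end{proof}

The case $k=m$, $n=1$ is Theorem~\ref{cheung}.

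\subsection{Joint Equidistribution and the Doeblin--Lenstra Law}
Dividing by $S_T1$ gives the following. The Doeblin--Lenstra law is the case where $f$ depends only on $\Err$.

\begin{cor}
For admissible $f$ and almost every $\theta$,
\[
\frac{S_Tf}{S_T1}=\frac{P_f(T)}{P_1(T)}+O_\theta\Bigl(\sqrt{T^{-D}\log\log T}\Bigr),
\qquad \frac{P_f(T)}{P_1(T)}=\frac{\tnu(f)}{\tnu(\mathcal Z)}+O(T^{-1}).
\]
\end{cor}

\section{Notation}\label{s:not}

Fix $f$. The positive constants $C,\delta$ may change from line to line. Like implied constants, they depend only on $f$, the decomposition and the norms. We write $|\cdot|$ for Euclidean length, and matrices carry the corresponding operator norm.

\subsection{Lattices and the Flow}
Let $G=\SL_d(\R)$, let $\Gamma$ be the principal congruence subgroup of level $N$, and let $\mu$ be the invariant probability measure on $X=G/\Gamma$. We regard $g\Gamma$ as the lattice $g\Z^d$ in which each vector $gz$ is labelled by $z\bmod N$. Then $f(\Theta(\Lambda,v))$ makes sense for $\Lambda\in X$. Let $U$ be the group of matrices $u(\theta)=\left(\begin{smallmatrix}1&\theta\\0&1\end{smallmatrix}\right)$, so that $\Lambda_\theta=u(\theta)\Gamma$.

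Put
\[
\fa=\Bigl\{t\in\R^{k+r}:\sum_id_it_i=\sum_jd_jt_j\Bigr\}.
\]
Write $[t]$ for the common value of the two sums and $\|t\|$ for the maximum norm. Let $\fa^+$ be the cone where all $t_b\ge0$, and put $\Delta(t)=\max(0,-\min_bt_b)$. The point $t^+=t+\Delta(t)(n,\dots,n,m,\dots,m)$ lies in $\fa^+$.

We use the $D$ coordinates $t_i-t_k$ $(i<k)$ and $t_j$ to define Lebesgue measure on $\fa$ and the unit cube $Q=[0,1)^D$. Let $J^T=\{t\in\fa^+:t_j\le T\text{ for all }j\}$.

The matrix $a_t$ multiplies upper blocks by $e^{t_i}$ and lower blocks by $e^{-t_j}$. It preserves minimality and $\Theta$. Put $\Lambda^t=a_t\Lambda_\theta$. The law of $\Lambda^t$ is $U$-invariant.

For $q\ne0$, the vector $\theta q$ is uniform modulo $\Z^m$. Therefore
\begin{equation}\label{first}
\E\sum_{(x,y)\in\Lambda^t,\ y\ne0}\Psi(x,y)=e^{-[t]}\sum_{y\in\mathcal L_t\setminus\{0\}}\int\Psi(x,y)\,dx,
\end{equation}
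where $\mathcal L_t=\prod_je^{-t_j}\Z^{d_j}$ has covolume $e^{-[t]}$. If $q,q'$ are linearly independent, then $\theta q$ and $\theta q'$ are independent modulo $\Z^m$. So the product version of \eqref{first} holds for pairs of vectors with linearly independent $y,y'$. Also, \eqref{first} gives
\begin{equation}\label{nondiv}
\PP(\Lambda^t\text{ has a nonzero vector shorter than }\epsilon)\ll\epsilon\qquad(t\in\fa^+).
\end{equation}

\subsection{Subgroups Attached to the Walls}
Let $I$ be a set of blocks. Let $H_I$ consist of the $g\in G$ that fix every vector supported on the upper blocks in $I$, and that leave the lower blocks in $I$ of every vector unchanged. This group contains $U$, is normalized by every $a_t$, and shrinks as $I$ grows. For $L\ge0$ put
\[
\mathcal O_t(L)=\{g\in H_{\{b\,:\,t_b<L\}}:\|g-1\|\le e^{-L}\}.
\]
Suprema of Borel functions over such sets are universally measurable, which suffices below.

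Call $I$ \emph{proper} if it omits at least one upper and one lower block. Then $H_I=S_I\ltimes N_I$, where $S_I\cong\SL_{d'}(\R)$ acts on the blocks outside $I$ and $N_I$ is unipotent. The orbit $X_I=H_I\Gamma/\Gamma$ carries an invariant probability measure $\mu_I$, and $\mu_\emptyset=\mu$.

\section{The Counting Function}\label{s:count}

\subsection{Correspondence with Best Approximations}
Call $v=(x,y)\in\Lambda$ \emph{weakly minimal} if all its blocks are nonzero and every nonzero $(x',y')\in\Lambda\cap\Bx(v)$ has $y'=\pm y$. Put
\[
V_i=\{x\in\R^{d_i}:\|x\|<\|x+p\|\text{ for all }p\in\Z^{d_i}\setminus\{0\}\},\qquad \chi(v)=\prod_i\one_{V_i}(v_i).
\]
A vector $v\in\Lambda_\theta$ with nonzero blocks is minimal if and only if it is weakly minimal and $\chi(v)=1$. Each $V_i$ is a bounded neighbourhood of $0$. It is star-shaped about $0$, because $\|cx+p\|\ge\|x+p\|-(1-c)\|x\|$ for $0\le c\le1$.

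Define $\tau(v)\in\fa$ by
\[
\tau_j(v)=\log\|v_j\|,\qquad \tau_i(v)=\tfrac1m\log\Err(v)-\log\|v_i\| .
\]
Then $\tau(a_tv)=\tau(v)-t$. For $z=(z_j)\in\R^r$, put $\varphi_z(\Lambda,v)=f(\Theta(\Lambda,v))$ if $v$ is weakly minimal, $\Theta$ is defined, $\tau(v)\in Q$ and $\tau_j(v)\le z_j$ for all $j$. Put $\varphi_z(\Lambda,v)=0$ otherwise. Writing $T-t$ for $(T-t_j)_j$, we have
\begin{equation}\label{corr}
S_Tf=\int_\fa\xi_{t,T-t}\,dt,\qquad \xi_{t,z}=\sum_{v\in\Lambda_\theta}\chi(v)\,\varphi_z(\Lambda^t,a_tv).
\end{equation}
Indeed, each best approximation is counted for $t\in\tau(v)-Q$, a set of volume one.

\begin{lem}\label{bounded}
\begin{enumerate}
\item A unimodular lattice has $O(1)$ weakly minimal vectors with $\tau(v)\in Q$. They are primitive and satisfy $\Err(v)<\varepsilon$ and $\|v\|\le C_0$, for a constant $C_0$.
\item If some $t_j<-C$, then $\varphi_z(\Lambda^t,\cdot)=0$. For all $t$, we have $\PP(\xi_{t,z}\ne0\text{ for some }z)\ll e^{-\Delta(t)}$.
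\end{enumerate}
\end{lem}

\begin{proof}
(1) We argue as in \cite{SW,AG2}. The interior of $\Bx(v)$ contains no nonzero lattice point. So $v$ is primitive, and Minkowski's theorem gives $\Err(v)<\varepsilon$. Moreover $\|v_j\|\asymp1$ and $\|v_i\|\asymp\Err(v)^{1/m}$. All the vectors in question lie in $C\Bx(v^0)$, where $v^0$ is the one with largest $\Err$. This set has $O(1)$ lattice points by the pigeonhole principle.

(2) A contributing vector has $0<\|v_j\|\le e^{t_j+1}$ with $v_j$ integral, so $t_j\ge-C$. If also $\chi(v)\ne0$, then $\|(a_tv)_i\|\ll e^{t_i}$ for all $i$. Now apply \eqref{first}.
\end{proof}

After scaling $f$, we assume that $\sum_v|\varphi_z(\Lambda,v)|\le1$ for all $\Lambda$ and $z$.

\subsection{Regularity}
Near a wall of $\fa^+$, the lattice $\Lambda^t$ can lie on the discontinuities of $\varphi_z$ with positive probability. This is why we only allow perturbations in $\mathcal O_t(L)$.

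\begin{lem}\label{reg}
There is $0<\alpha\le1$ such that, for all $t\in\fa$, $z\in\R^r$ and $L\ge0$,
\[
\E\sup_{g\in\mathcal O_t(L)}\sum_{v\in\Lambda^t}|\varphi_z(g\Lambda^t,gv)-\varphi_z(\Lambda^t,v)|\ll e^{C\Delta(t)-\alpha L}.
\]
\end{lem}

\begin{proof}
We may assume that $L$ is large. Put $\epsilon=e^{-cL}$ with $c>0$ small. Call a lower block \emph{frozen} if $t_j<L$; elements of $\mathcal O_t(L)$ do not change frozen blocks. Let $\mathcal B$ be the ball of radius $2C_0$. Call $v\in\Lambda^t\cap\mathcal B$ a \emph{candidate} if $1/2\le\|v_j\|\le3$ for all $j$. Only candidates contribute, and only vectors in $\mathcal B$ affect whether they do. Consider four events.
\begin{itemize}
\item[(E1)] $\Lambda^t$ has more than $1/\epsilon$ points in a fixed large multiple of $\mathcal B$.
\item[(E2)] Some $(x,y)\in\Lambda^t\cap2\mathcal B$ has a coordinate of $y$ with absolute value in $(0,\epsilon]$.
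\item[(E3)] A candidate satisfies, to within $\epsilon$, a boundary equation other than one on a single frozen block. The boundary equations are those of the conditions on $\tau(v)$ and of the conditions defining $f$, together with the vanishing of a coordinate. They have the forms $\|v_i\|=\gamma\|v_k\|$, $\|v_j\|=\gamma$, $\Err(v)=\gamma$ and $\phi(v_b)=0$, with $\phi$ a nonzero linear form.
\item[(E4)] There are a candidate $v=(x,y)$, a vector $w=(x',y')\in\Lambda^t\cap\mathcal B$ with $|y'\pm y|\ge\epsilon$ for both signs, and a block $b$ that is not frozen, such that $\bigl|\|v_b\|-\|w_b\|\bigr|\le e^{-L/2}$.
\end{itemize}
We claim that each has probability $O(e^{C\Delta(t)}\epsilon^{1/2})$. For (E1)--(E3) this follows from \eqref{first}, since $\mathcal L_t$ has mesh at most $e^{-L}$ in the lower blocks that are not frozen.

Consider (E4) with $b$ lower. If $y'=\gamma y$, then $\bigl||\gamma|-1\bigr|\gg\epsilon$, and the inequality fails. By the product version of \eqref{first}, linearly independent pairs contribute $O(e^{C\Delta(t)-L/2})$.

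Now let $b$ be upper. By $U$-invariance we may replace $\Lambda^t$ by $u(\zeta)\Lambda^t$, with $\zeta$ uniform in the unit cube. If $\Lambda^t$ is outside (E1), there are at most $\epsilon^{-2}$ pairs $v,w$ to consider. For each, choose a unit linear form $\phi$ with $|\phi(y\pm y')|\gg\epsilon$ for both signs. Then $\bigl||\phi(y)|-|\phi(y')|\bigr|\gg\epsilon$. Vary the $b$-th block of rows of $\zeta$ by $\omega\otimes\phi$, where $\omega\in\R^{d_b}$. Up to sign, the difference of norms becomes
\[
\|\gamma(\omega-\omega_0)\|-\|\gamma'\omega+\omega_1\|,\qquad |\gamma|-|\gamma'|\gg\epsilon,\quad|\omega_0|\ll1/\epsilon .
\]
This increases at rate $\gg\epsilon$ along every ray from $\omega_0$. So the bad $\zeta$ have measure $O(\epsilon^{-d}e^{-L/2})$, and the claim follows for small $c$.

Suppose that none of the events occurs, and let $g\in\mathcal O_t(L)$. Let $v$ be a candidate and $w\in\Lambda^t\cap\mathcal B$. If $y'=\pm y$, then $w\mp v$ is a bounded vector of $a_t(\Z^m\times0)$. It is therefore supported on blocks with $t_i<L$, so $g$ fixes it and the relation $y'=\pm y$ persists. If $y'\ne\pm y$, this also persists, by (E2). In that case $g$ changes none of the comparisons $\|w_b\|\le\|v_b\|$, by (E4).

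Together with (E3), this shows that $v$ and $gv$ pass the same tests in the definition of $\varphi_z$. If they pass, the block norms and the $\iota$-th coordinate of $v$ are $\gg\epsilon$ in size. Then $M(gv)gM(v)^{-1}=1+O(\epsilon^{-C}e^{-L})$, and the two values of $\Theta$ are $O(\epsilon^{-C}e^{-L})$ apart. The H\"older condition and Lemma~\ref{bounded}(1) finish the proof.
\end{proof}

\begin{defn}
Let $W\ge1$. A Borel function $F:X\to[-1,1]$ is \emph{$(t,W)$-regular} if
\[
\E\sup_{g\in\mathcal O_t(L)}|F(g\Lambda^t)-F(\Lambda^t)|\le e^{W-\alpha L}\qquad\text{for all }L\ge0 .
\]
\end{defn}

The following rules are immediate. For the last two, conjugate $\mathcal O_t(L)$, and for (R3) also use $U$-invariance.
\begin{itemize}
\item[(R1)] A product of $s$ functions that are $(t,W)$-regular is $(t,W+\log s)$-regular.
\item[(R2)] If $F$ is $(t',W)$-regular, then $F\circ a_{t'-t}$ is $(t,W+2\|t-t'\|)$-regular.
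\item[(R3)] If $F$ is $(t,W)$-regular and $u\in U$, then $F\circ u$ is $(t,W+2\log\|u\|)$-regular.
\end{itemize}

On each upper block, fix an even smooth probability density $\psi$ supported in the unit ball, and let $\psi_\eta$ be its rescaling to width $\eta$. For small $\eta$ put $\chi^\eta(v)=\prod_i(\one_{V_i}*\psi_\eta)(v_i)$ and
\[
F^\eta_{t,z}(\Lambda)=\sum_{v\in\Lambda}\chi^\eta(a_{-t}v)\,\varphi_z(\Lambda,v),\qquad
F_f(\Lambda)=\sum_{v\in\Lambda}\varphi_{(1,\dots,1)}(\Lambda,v).
\]
The $i$-th factor of $\chi^\eta(a_{-t}v)$ equals $1$ on contributing vectors once $t_i\ge C$. By Lemma~\ref{reg}, $F_f$ is $(t,C)$-regular for every $t\in\fa^+$. By the same lemma and (R2),
\begin{equation}\label{regF}
F^\eta_{t,z}\circ a_{t-t^+}\ \text{ is }\ \bigl(t^+,\ C+C\Delta(t)+\log(1/\eta)\bigr)\text{-regular.}
\end{equation}

\section{Equidistribution up to the Walls}\label{s:equi}

For $N=1$ and smooth functions, the next lemma is \cite[Theorem~3.1]{BFG1}. We follow that proof.

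\begin{lem}\label{mix}
Let $I$ be proper. Suppose that $F_1,F_2\in L^2(X_I)$ satisfy $\|F_l\|_2\le A_l$ and $\|F_l\circ g-F_l\|_2\le A_l\|g-1\|^{1/2}$ for $g\in S_I$. Then
\[
|\Cov_{\mu_I}(F_1\circ g,F_2)|\ll A_1A_2\|g\|^{-\delta}\qquad(g\in S_I).
\]
\end{lem}

\begin{proof}
If a unitary representation of $\SL_{d'}(\R)$ has no almost invariant vectors, its matrix coefficients are $O(\|g\|^{-\delta})$ times Sobolev norms of a fixed order \cite[\S2.4]{KM1}. Convolving with a bump function on $S_I$ of width $\|g\|^{-c}$, with $c$ small, turns this into the stated bound. So it suffices to exclude almost invariant vectors in $L^2_0(X_I)$.

The group $N_I$ is boundedly generated by finitely many row and column subgroups $\R^{d'}$, on which $S_I$ acts by the standard representation or its dual. A sequence of almost $S_I$-invariant unit vectors must approach the space fixed by each such subgroup. Otherwise their spectral measures would produce an $S_I$-invariant probability measure on projective space. The vectors therefore approach the $N_I$-fixed subspace. That subspace is $L_0^2(\SL_{d'}(\R)/\Gamma')$ with $\Gamma'$ of finite index in $\SL_{d'}(\Z)$, and it has a spectral gap.
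\end{proof}

Call $F$ \emph{$A$-Lipschitz along $H_I$} if $|F|\le A$ and $|F(g\Lambda)-F(\Lambda)|\le A\|g-1\|$ for all $g\in H_I$ and $\Lambda\in X$.

\begin{lem}\label{thick}
Let $I$ be proper. Let $\nu$ be a $U$-invariant probability measure on $X_I$ that gives mass $O(\epsilon)$ to the lattices with a nonzero vector shorter than $\epsilon$. Let $t\in\fa^+$, and suppose that each $t_b$ with $b\notin I$ is maximal among the coordinates on its side, upper or lower. If $F$ is $A$-Lipschitz along $H_I$, then
\[
\nu(F\circ a_t)=\mu_I(F\circ a_t)+O(Ae^{-\delta[t]}).
\]
\end{lem}

\begin{proof}
Let $H^-$ be the subgroup of $H_I$ on which the upper right $m\times n$ corner vanishes. Its Lie algebra is complementary to that of $U$, and the hypothesis on $t$ ensures that conjugation by $a_t$ does not expand it. Write $a_t=a'g$, where $g\in S_I$ and $a'$ is diagonal and commutes with $S_I$. Then $\|g\|\ge e^{[t]/d^2}$, and $F\circ a'$ is $A$-Lipschitz along $S_I$.

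Suppose that $\Lambda\in X_I$ has no nonzero vector shorter than $\epsilon$. Its injectivity radius is then $\gg\epsilon^d$ \cite[Proposition~3.5]{KM2}. Let $B^-\subset H^-$ and $B\subset U$ be balls about the identity whose radius is a small multiple of $\epsilon^d$. Let $F_2$ be the indicator of $B^-B\Lambda$, normalized to have integral one. Haar measure on $H^-U$ is a product measure, so
\[
\avg_{u\in B}F(a_tu\Lambda)=\int (F\circ a'\circ g)\,F_2\,d\mu_I+O(A\epsilon).
\]
Lemma~\ref{mix} applies with $A_2\ll\epsilon^{-C}$. Hence the right side is $\mu_I(F\circ a_t)+O(A\epsilon+A\epsilon^{-C}e^{-\delta[t]})$. Integrate against $\nu$, and take $\epsilon$ to be a small power of $e^{-[t]}$.
\end{proof}

Let $t\in\fa^+$ and $0<\ell\le[t]$. Let $\kappa,\kappa'$ be the least numbers with
\[
\sum_id_i\min(t_i,\kappa)=\ell=\sum_jd_j\min(t_j,\kappa').
\]
Both lie in $[\ell/d,\ell]$. Let $t^\ell\in\fa^+$ have these minima as its coordinates, and put $I=\{i:t_i<\kappa\}\cup\{j:t_j<\kappa'\}$. This set is proper, and
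\[
\{b:t_b<\ell/d\}\subset I\subset\{b:t_b<\ell\}.
\]
Define $\mu_{t,\ell}=(a_{t^\ell})_*\mu_I$. For fixed $\ell$, it depends only on the numbers $\min(t_b,\ell)$. It equals $\mu$ if all $t_b\ge\ell$.

\begin{prop}\label{equi}
Let $t,\ell$ be as above, and let $F$ be $(t,W)$-regular.
\begin{enumerate}
\item $\E F(\Lambda^t)=\mu_{t,\ell}(F)+O(e^{W-\delta\ell})$.
\item Suppose that $t_i,t_j\ge\ell$. Let $u_h=1+hE$, where $E$ is a matrix unit in row block $i$ and column block $j$. Then
\[
|\Cov(F(\Lambda^t),F(u_h\Lambda^t))|\ll e^W\bigl((1+|h|)^{-\delta}+(1+|h|)^3e^{-\delta\ell}\bigr).
\]
\end{enumerate}
\end{prop}

\begin{proof}
The point $t-t^\ell$ lies in $\fa^+$ and vanishes on $I$. By \eqref{nondiv}, Lemma~\ref{thick} applies to the law of $\Lambda^{t-t^\ell}$ and the point $t^\ell$. So if $F'$ is $A$-Lipschitz along $H_I$, then
\begin{equation}\label{lip}
\E F'(\Lambda^t)=\mu_{t,\ell}(F')+O(Ae^{-\delta\ell}).
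\end{equation}
For $0\le L\le\ell/d$, put
\[
F^\pm(\Lambda)=\pm\sup_{g\in H_I}\bigl(\pm F(g\Lambda)-Ce^L\operatorname{dist}(g,1)\bigr),
\]
using a right-invariant Riemannian metric on $G$. These functions are $O(e^L)$-Lipschitz along $H_I$, and $-1\le F^-\le F\le F^+\le1$. For $C$ large, only $g\in\mathcal O_t(L)$ matter in the supremum. Hence
\begin{equation}\label{sand}
\E(F^+-F^-)(\Lambda^t)\le2e^{W-\alpha L}.
\end{equation}
Taking $L$ to be a small multiple of $\ell$ proves (1).

In (2) we may assume that $1+|h|\le e^\ell$. Take $e^L=(1+|h|)^c$ with $c$ small. By \eqref{sand} and $U$-invariance, we may replace $F$ by $F^+$. The product $F^+\cdot(F^+\circ u_h)$ is $O((1+|h|)^3)$-Lipschitz along $H_I$, so \eqref{lip} lets us compute the covariance under $\mu_{t,\ell}$. This measure is the translate of $\mu_I$ by a matrix commuting with $S_I$, and $u_h\in S_I$. Lemma~\ref{mix} bounds the covariance by $O(e^{2L}(1+|h|)^{-\delta})$.
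\end{proof}

\section{Decorrelation}\label{s:dec}

The following lemma finds a direction in which Proposition~\ref{equi}(2) can be used.

\begin{lem}\label{root}
Let $\mathcal T\subset\fa^+$ be finite with diameter $R>0$, and put $R'=R/(8d)$. There are $i,j$ such that $t_i+t_j$ varies by at least $R'$ on $\mathcal T$, and $t_i,t_j\ge R'$ wherever $t_i+t_j$ is maximal on $\mathcal T$.
\end{lem}

\begin{proof}
Let $M\ge R$ be the largest value on $\mathcal T$ of any of the sums $t_i+t_j$, and let it be attained by the pair $(i_0,j_0)$. Suppose that $t\in\mathcal T$ has $t_{i_0}+t_{j_0}\ge M-R'$. Then $[t]\ge R/4$, so
\[
t_{i_0}\ge\max_it_i-R'\ge[t]/d-R'\ge R',
\]
and likewise $t_{j_0}\ge R'$. Thus $(i_0,j_0)$ works if its sum varies by at least $R'$. Assume that it does not. Then $t_{i_0},t_{j_0}\ge R'$ throughout $\mathcal T$. Let $\rho$ be the variation of $t_{j_0}$.

If $\rho\le R/4$, then $t_{i_0}$ and $t_{j_0}$ both vary by at most $R/2$. Some other coordinate varies by $R$. Pair it with whichever of $i_0,j_0$ is on the opposite side. The sum varies by at least $R/2$, and at its maximum that coordinate is at least $R/2$.

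If $\rho>R/4$, let $t$ maximize and $t'$ minimize the $j_0$-th coordinate. Then $t'_{i_0}\ge t_{i_0}$, and $t'_{i_0}$ is within $R'$ of the maximum of the $i_0$-th coordinate. In the identity
\[
\sum_id_i(t_i-t_i')+\sum_jd_j(t_j'-t_j)=0,
\]
the terms $i_0,j_0$ contribute at most $-\rho$. So either $t_i-t_i'\ge2R'$ for some $i$, or $t'_j-t_j\ge2R'$ for some $j$. Take the pair $(i,j_0)$ in the first case and $(i_0,j)$ in the second. Its sum differs by at least $2R'$ between $t$ and $t'$. The maximum of the sum exceeds that of the $j_0$-th, respectively $i_0$-th, coordinate by at least $R'$. So the new coordinate is at least $R'$ wherever the sum is maximal.
\end{proof}

\begin{prop}\label{dec}
There is a constant $K$ with the following property. Let $W\ge s\ge1$, and let $t^1,\dots,t^s\in\fa^+$ be pairwise at distance at least $K^sW$. If $F_l$ is $(t^l,W)$-regular for each $l$, then
\[
\Bigl|\E\prod_lF_l(\Lambda^{t^l})-\prod_l\E F_l(\Lambda^{t^l})\Bigr|\le e^{-W}.
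\]
\end{prop}

\begin{proof}
We use induction on $s$, the case $s=1$ being trivial. Write $F_l=\E F_l(\Lambda^{t^l})+2\bar F_l$, so that $\bar F_l$ is also $(t^l,W)$-regular. Since $3^s\le e^{2W}$, it suffices to bound $\mathcal M=|\E\prod_{l\in B}\bar F_l(\Lambda^{t^l})|$ by $e^{-3W}$ whenever $|B|\ge2$.

Apply Lemma~\ref{root} to $\{t^l:l\in B\}$. Let $l_+$ and $l_-$ maximize and minimize $t^l_i+t^l_j$. Put $\ell=K^sW/(8d)$ and $H=e^{K_1W}$, where $K_1$ is large and $K$ is much larger.

Add $h\exp(-t_i^{l_+}-t_j^{l_+})$ to one entry of $\theta$ in block $(i,j)$, where $0\le h\le H$. This preserves $\PP$ and replaces $\Lambda^{t^l}$ by $u_{c_lh}\Lambda^{t^l}$. Here $0<c_l\le1$, $c_{l_+}=1$ and $c_{l_-}\le e^{-\ell}$. By regularity, undoing the shift in the factor $l_-$ costs at most $e^W(He^{-\ell})^\alpha$. Average over $h$ and apply the Cauchy--Schwarz inequality to remove that factor. This gives
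\[
\mathcal M\le e^W(He^{-\ell})^\alpha+\Bigl(\avg_{h,h'\in[0,H]}\E\prod_{l\in B\setminus\{l_-\}}F_{l,h-h'}(\Lambda^{t^l})\Bigr)^{1/2},
\]
where $F_{l,h}=\bar F_l\cdot(\bar F_l\circ u_{c_lh})$.

By (R1) and (R3), $F_{l,h-h'}$ is $(t^l,4K_1W)$-regular. Since $K\ge4K_1$, the induction hypothesis bounds the expectation by $e^{-4K_1W}+|\E F_{l_+,h-h'}(\Lambda^{t^{l_+}})|$. By Proposition~\ref{equi}(2), the last term has average $O(e^W(H^{-\delta}+H^3e^{-\delta\ell}))$. Choosing $K_1$ and then $K$, both independently of $s$, gives $\mathcal M\le e^{-3W}$.
\end{proof}

Recall that the joint cumulant of $Y_1,\dots,Y_s$ is
\[
\Cum(Y_1,\dots,Y_s)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{B\in\pi}\E\prod_{l\in B}Y_l,
\]
where $\pi$ runs over the partitions of $\{1,\dots,s\}$. It vanishes if the variables split into two independent families. Also $\sum_\pi|\pi|!\le s^s$.

\begin{cor}\label{cum}
Let $W\ge s\ge2$, and let $F_l$ be $(t^l,W)$-regular with $t^l\in\fa^+$. If $\{t^1,\dots,t^s\}$ has diameter at least $e^{Cs^2}W$, then
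\[
|\Cum(F_1(\Lambda^{t^1}),\dots,F_s(\Lambda^{t^s}))|\le s^se^{-W}.
\]
\end{cor}

\begin{proof}
For $0\le l\le s$, join two points if their distance is at most $\rho_l=(4sK^s)^lW$. For some $l<s$, the graphs at scales $\rho_l$ and $\rho_{l+1}$ have the same components. These have diameter at most $s\rho_l$, so there are at least two. They are more than $K^s\cdot4s\rho_l$ apart.

By (R1) and (R2), any product of factors from one component has the form $F(\Lambda^t)$, where $t$ is a point of that component and $F$ is $(t,4s\rho_l)$-regular. By Proposition~\ref{dec}, making the components independent changes each mixed moment by at most $e^{-W}$. It also makes the cumulant vanish.
\end{proof}

\section{Ties Between Numerators}\label{s:ties}

For a general norm we have no control on the boundary of $V_i$. We show that $\chi$ can nevertheless be replaced by $\chi^\eta$, because the difference oscillates. Fix $i$ and put $\beta=\one_{V_i}-\one_{V_i}*\psi_\eta$.

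\begin{lem}\label{pair}
For $|c|\le1$ and $0<\rho\le1$, let
\[
\mathcal I(x_0,w)=\int\beta(x)\,\beta(cx+w)\,\psi_\rho(x-x_0)\,dx .
\]
For all $x_0,w_0$ and every integer $A\ge1/\eta$,
\[
A^{-d_i}\sum_{w\in w_0+A^{-1}\Z^{d_i}}|\mathcal I(x_0,w)|\ll\rho^{-d}\eta^{1/8}.
\]
The same bound holds for $\int|\mathcal I(x_0,w)|\,dw$.
\end{lem}

\begin{proof}
The last claim follows by averaging over $w_0$. Since $\beta$ is $\one_{V_i}$ minus an average of its translates, and $w_0$ is arbitrary, we may replace $\beta(cx+w)$ by $\Upsilon(x)=\one_{V_i}(cx+w)$. Only bounded $x_0$ and $w$ matter. So we may average over $w$ in a cube of $(CA)^{d_i}$ points of the coset.

Consider the flow $\Phi_h(x)=e^{ch}x+\gamma(h)w$, where $\gamma(h)=\int_0^he^{cs}\,ds$. It multiplies $cx+w$ by $e^{ch}$. Since $V_i$ is star-shaped, $\Upsilon\circ\Phi_h-\Upsilon$ has constant sign. A change of variables therefore gives
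\[
\int|\Upsilon(\Phi_hx)-\Upsilon(x)|\,\psi_\rho(x-x_0)\,dx\ll h/\rho\qquad(0\le h\le1).
\]
Substitute $\Phi_hx$ for $x$ in $\mathcal I$, and average over $0\le h\le\kappa=\eta^{1/2}$. We get
\[
|\mathcal I|\ll\kappa/\rho+\rho^{-d}\bigl\|\avg_h\beta\circ\Phi_h\bigr\|_2 .
\]
Expand the square of this norm, use the flow property, and average over $w$. The Cauchy--Schwarz inequality in $x$ gives
\begin{equation}\label{vdc}
\avg_w\bigl\|\avg_h\beta\circ\Phi_h\bigr\|_2^2\ll\avg_{|\gamma|\le2\kappa}\bigl\|\avg_w\beta(\cdot+\gamma w)\bigr\|_2 .
\end{equation}

Let $\omega$ be a frequency whose largest coordinate in absolute value is $\omega_1$. Summing a geometric series gives
\[
\bigl|\avg_w\exp(2\pi\sqrt{-1}\,\gamma w\cdot\omega)\bigr|^2\ll\min\bigl(1,\operatorname{dist}(\gamma\omega_1,A\Z)^{-2}\bigr).
\]
The average of this over $\gamma$ is $O(A^{-1}+(\kappa|\omega|)^{-1})$. Also $|\hat\beta(\omega)|^2\ll\min(1,\eta|\omega|)\,|\hat\one_{V_i}(\omega)|^2$. By Plancherel's theorem, the square of the right side of \eqref{vdc} is $O(A^{-1}+\eta/\kappa)=O(\eta^{1/2})$. The lemma follows.
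\end{proof}

For large $T$ and $T'\le T$, define
\begin{equation}\label{tilde}
\begin{gathered}
\tilde S_{T'}=\int_{\Omega_T}F^\eta_{t,T'-t}(\Lambda^t)\,dt,\qquad\eta=\exp(-\log^4T),\\
\Omega_T=\{t\in\fa:\Delta(t)\le\log^2T,\ t_j\le T\text{ for all }j\}.
\end{gathered}
\end{equation}
The set $\Omega_T$ lies in a ball of radius $O(T)$.

\begin{prop}\label{ties}
\begin{enumerate}
\item For all $t,z$ and all small $\eta$, we have $|\E\xi_{t,z}-\E F^\eta_{t,z}(\Lambda^t)|\ll e^{C\Delta(t)}\eta^{\alpha/2}$.
\item If $\mathcal G\subset[0,T]$ has at most $T^{2D}$ points, then
\[
\E\max_{T'\in\mathcal G}|S_{T'}f-\tilde S_{T'}|^2\ll T^{D-1/2}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
By telescoping, $\xi_{t,z}-F^\eta_{t,z}(\Lambda^t)$ is a sum over $i$ of expressions
\[
\mathcal R_{t,z}=\sum_{v\in\Lambda_\theta}\beta(v_i)\,\chi'(v)\,\varphi_z(\Lambda^t,a_tv),
\]
where $0\le\chi'\le1$ and $\chi'$ does not depend on $v_i$. On the support of $\beta$ we have $\|v_i\|\asymp1$. So $\mathcal R_{t,z}=0$ unless $t_i\le C$ and all $t_j\ge-C$, which we assume.

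(1) Split the sum according to the position of the largest coordinate $q^*$ of $q$ in absolute value. Then $|q^*|\asymp e^{t^*}$, where $t^*=\max_jt_j$. In the corresponding column of $\theta$, add $e^{-t^*}\zeta$ to the $i$-th block, where $|\zeta|\le\rho$. This shift preserves $\PP$. It adds $e^{-t^*}q^*\zeta$ to $v_i$ and leaves the other blocks alone. It multiplies $\Lambda^t$ by an element of $U$ within $O(\rho)$ of the identity.

By Lemma~\ref{reg}, undoing the shift in $\varphi_z$ costs $O(e^{C\Delta(t)}\rho^\alpha)$. Integrating against $\psi_\rho(\zeta)$ then replaces $\beta$ by $\beta*\psi_{\rho'}$ with $\rho'\asymp\rho$. This function is $O(\eta/\rho)$. Take $\rho=\eta^{1/2}$.

(2) By Lemma~\ref{bounded}(2) and Minkowski's inequality, the part of \eqref{corr} outside $\Omega_T$ has supremum over $T'\le T$ of $L^2$ norm $O(1)$. Split $\Omega_T\cap\{t_i\le C\}$ into at most $2^k$ pieces, according to which upper coordinates exceed $2\log^4T$. Let $\Omega$ be one piece. Its volume is $O(T^{D-1}\log^2T)$. It remains to bound $\mathcal R(T')=\int_\Omega\mathcal R_{t,T'-t}\,dt$.

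Expand $\E|\mathcal R(T_2)-\mathcal R(T_1)|^2$ as an integral over $t,t'\in\Omega$ of sums over pairs $v,v'$. Call a pair \emph{related} if $Aq'=A'q$ for some nonzero integers with $|A|,|A'|\le1/\eta$.

\emph{Related pairs.} These occur only when $\|t-t'\|\ll\log^4T$. This is clear for the lower coordinates and for the upper coordinates that are at most $2\log^4T$. In any other upper block $b$, the integer vector $Av'_b-A'v_b$ has norm $O(\eta)$, so it vanishes. The bound then follows from $t_b=t_i-\log\|v_b\|+O(1)$ and its analogue for $t'$.

By Lemma~\ref{bounded}(1), related pairs contribute at most $\Xi(T_2)-\Xi(T_1)$ for $T_1<T_2$, where
\[
\Xi(T')=C(\log T)^{4D}\int_\Omega\E\sum_{v\in\Lambda^t}|\varphi_{T'-t}(\Lambda^t,v)|\,dt\ll T^{D-1}\log^CT .
\]

\emph{Unrelated pairs.} Fix $t,t'$ and put $\rho=\exp(-\log^3T)$. Split the sum according to the largest coordinate of $(q,q')$ in absolute value. By symmetry, let it be a coordinate $q^*$ of $q$. Write the same coordinate of $q'$ as $cq^*$. Apply the shift from (1), with $t^*$ the largest lower coordinate of $t$ and $t'$. At a cost of $O(e^{C\log^2T}\rho^\alpha)$, this replaces $\beta(v_i)\beta(v_i')$ by $\mathcal I(v_i,v_i'-cv_i)$, with a width $\rho'\asymp\rho$.

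Condition on the rows of $\theta$ outside block $i$. They determine the set of tuples $(q,(p_b)_{b\ne i})$, with $q\ne0$, for which all blocks of $a_tv$ except the $i$-th have norm at most $C_0$. Its expected size is $O(e^{d_it_i})=O(1)$. At a cost of $O(\rho)$, we may assume that this set and its analogue for $t'$ have at most $1/\rho$ elements.

Fix one tuple from each set, and take the expectation of $\sum_{p_i,p_i'}|\mathcal I(v_i,v_i'-cv_i)|$ over the remaining rows. If $q,q'$ are linearly independent, it equals $\iint|\mathcal I(x,w)|\,dx\,dw$. Otherwise $q'=cq$, where $c=A'/A$ in lowest terms and $A>1/\eta$. Grouping the terms by $w=p_i'-cp_i$, we find that it equals
\[
A^{-d_i}\sum_{w\in A^{-1}\Z^{d_i}}\int|\mathcal I(x,w)|\,dx .
\]
Both expressions are $O(\rho^{-d}\eta^{1/8})$ by Lemma~\ref{pair}. So unrelated pairs contribute
\[
\ll T^{2D}\bigl(e^{C\log^2T}\rho^\alpha+\rho^{-d-2}\eta^{1/8}\bigr)\ll T^{-2D}.
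\]

Thus $\E|\mathcal R(T_2)-\mathcal R(T_1)|^2\le\Xi(T_2)-\Xi(T_1)+O(T^{-2D})$. This includes $T_1=-\infty$, where $\mathcal R=0$. We finish by the Rademacher--Menshov argument. Each initial segment of $\mathcal G$ is a union of $O(\log T)$ dyadic segments, and the increments of $\Xi$ add up at each of the $O(\log T)$ dyadic levels. Hence $\E\max_{\mathcal G}|\mathcal R|^2\ll(\Xi(T)+1)\log^2T$.
\end{proof}

\section{The Mean and the Variance}\label{s:mean}

For $v\ne0$, consider the lattices containing $v$ as a primitive vector, with the probability measure invariant under the stabilizer of $v$. Let $\mu_v$ be its uniform lift to $X$. Then $g_*\mu_v=\mu_{gv}$. The unfolding behind Siegel's formula \cite{Si} gives
\begin{equation}\label{unfold}
\int_X\sum_{v\in\Lambda_{\rm prim}}\Psi(\Lambda,v)\,d\mu=\frac1{\zeta(d)}\int_{\R^d}\int_X\Psi(\Lambda,v)\,d\mu_v\,dv .
\end{equation}

\subsection{The Polynomial}

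\begin{proof}[Proof of Theorem~\ref{main}(1)]
Put $\phi(t)=\E\xi_{t,z}$. All estimates are uniform in $z$.

\textbf{Step 1: Two properties of $\phi$.} Lemma~\ref{bounded} gives $|\phi(t)|\ll e^{-\Delta(t)}$. We claim that, for $L\ge0$,
\begin{equation}\label{stab}
|\phi(t)-\phi(t')|\ll e^{-\delta L}\quad\text{if }\min(t_b,L)=\min(t_b',L)\text{ for all }b .
\end{equation}
Here $\Delta(t)=\Delta(t')$. Let $c'>0$ be small and $c>0$ much smaller. We may assume that $L$ is large, that $t\ne t'$ and that $\Delta(t)\le cL$. By Proposition~\ref{ties}(1), we may replace $\xi$ by $F^\eta$ with $\eta=e^{-c'L}$. Now $F^\eta_{t,z}=F^\eta_{t',z}$ and $\mu_{t^+,L}=\mu_{(t')^+,L}$. So \eqref{regF} and Proposition~\ref{equi}(1) prove the claim.

\textbf{Step 2: Expansion over the walls.} For proper $I$ and $t_I\in\R^I$, let $\Psi_I(t_I)$ be the limit of $\phi(t)$ as the coordinates outside $I$ tend to $+\infty$. It exists by \eqref{stab}. For $b\in I$, Step~1 gives
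\[
\Psi_I(t_I)=\one[t_b\ge0]\,\Psi_{I\setminus\{b\}}(t_{I\setminus\{b\}})+O(e^{-\delta|t_b|}).
\]
Define
\[
\phi_I(t_I)=\sum_{J\subset I}(-1)^{|I\setminus J|}\,\Psi_J(t_J)\,\one[t_{I\setminus J}\ge0].
\]
Pairing $J$ with $J\setminus\{b\}$, where $|t_b|$ is largest, shows that $|\phi_I(t_I)|\ll e^{-\delta\|t_I\|}$. We claim that
\begin{equation}\label{expand}
\phi(t)=\sum_{I\text{ proper}}\phi_I(t_I)\,\one[t_{I^c}\ge0]+\phi_*(t),\qquad|\phi_*(t)|\ll e^{-\delta\|t\|}.
\end{equation}
If $\Delta(t)\ge c\|t\|$ with $c$ small, then $\phi(t)$ and all terms of the sum are exponentially small. Otherwise the largest upper and the largest lower coordinate are both $\gg\|t\|$. Let $I_0$ be the complement of these two blocks. The terms with $I\not\subset I_0$ are exponentially small. By M\"obius inversion the others add up to $\Psi_{I_0}(t_{I_0})$, which is $\phi(t)+O(e^{-\delta\|t\|})$.

\textbf{Step 3: Integration.} Insert \eqref{expand} into \eqref{corr}, with $z=T-t$. Each term depends on $z$ only through the numbers $\min(z_j,1)$, and vanishes if some $z_j<0$. So $\phi_*$ contributes a constant plus $O(e^{-\delta T})$.

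In the term $I$, the range $\|t_I\|>cT$ contributes $O(e^{-\delta T})$. Fix $t_I$ with $\|t_I\|\le cT$. Let $k'$ and $r'$ be the numbers of upper and lower blocks outside $I$. Integrating over these upper coordinates leaves a constant multiple of
\[
\int_{[0,T]^{r'}}\phi_I(t_I)\big|_{z=T-t}\ \Bigl(\gamma+\sum_{j\notin I}d_jt_j\Bigr)_+^{k'-1}\prod_{j\notin I}dt_j,
\]
where $\gamma$ is linear in $t_I$, and $x_+^0$ means $\one[x\ge0]$.

Dropping the subscript $+$ changes the integrand only where all $t_j\le|\gamma|\le T-1$. So it changes the integral by an amount independent of $T$. Next substitute $z_j=T-t_j$ and split each range into $[0,1]$ and $[1,T]$. On the second range $\phi_I$ does not depend on $z_j$. The result is a polynomial in $T$ of degree at most $k'+r'-1=D-|I|$, with coefficients $O(e^{-\delta\|t_I\|})$. Integrating these coefficients over all $t_I$, and summing over $I$, gives $\E S_Tf=P_f(T)+O(e^{-\delta T})$.

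\textbf{Step 4: The leading coefficient.} Only $I=\emptyset$ contributes to it. By Proposition~\ref{equi}(1), it equals $\mu(F_f)\vol(J^1)$. For $\mu$-almost every lattice, weakly minimal vectors are minimal. In polar coordinates, $dv$ is $m^{-1}\prod_bd_b$ times the product of $d\tau$, $d\Err$ and the measures on the spheres. So \eqref{unfold} and a direct integration give
\[
\mu(F_f)=\frac{\prod_bd_b}{m\,\zeta(d)}\,\tnu(f),\qquad
\vol(J^1)=\int_{[0,1]^r}\frac{m\bigl(\sum_jd_jt_j\bigr)^{k-1}}{(k-1)!\prod_id_i}\prod_jdt_j=\frac{m\,c_D}{D!\prod_bd_b}.\qedhere
\]
\end{proof}

\subsection{Positivity of the Variance}
Apply Proposition~\ref{dec} to $F_f$ at the points $t$ and $t+w$, and let $\min_bt_b\to\infty$ using Proposition~\ref{equi}(1). This gives
\begin{equation}\label{decay}
|\Cov_\mu(F_f\circ a_w,F_f)|\ll e^{-\delta\|w\|}.
\end{equation}
Define
\[
\langle F,F'\rangle=\int_\fa\Cov_\mu(F\circ a_w,F')\,dw,\qquad\sigma_f^2=\vol(J^1)\,\langle F_f,F_f\rangle .
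\]
This form is positive semidefinite on any space of functions for which the integrals converge absolutely. Indeed, it is a limit of normalized covariances of integrals over large balls in $\fa$.

\begin{proof}[Proof of Theorem~\ref{main}(4)]
We have $\mu(F_f)\ne0$. By the Cauchy--Schwarz inequality, it suffices to find $F'$ with $\langle F_f,F'\rangle\ne0$. We use the fact that one very short vector suppresses all other minimal vectors.

Under $\mu_v$, the projection of $\Lambda$ along $v$ is a Haar random lattice of covolume $1/|v|$. By Siegel's formula,
\begin{equation}\label{other}
\mu_v(\Lambda\text{ has a vector of length at most }\rho\text{ not parallel to }v)\ll|v|\rho^{d-1}.
\end{equation}
For $d=2$ the projection is $|v|^{-1}\Z$, and \eqref{other} is trivial. By Lemma~\ref{bounded}(1), it follows that
\begin{equation}\label{short}
|\mu_v(F_f)|\ll|v|+\one_Q(\tau(v)).
\end{equation}

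For $|v|\ge1$, we claim that
\begin{equation}\label{long}
\mu_v(F_f)=\mu(F_f)+O(|v|^{-\delta}).
\end{equation}
Apply Lemma~\ref{thick} with one upper block of size $1$, one lower block of size $d-1$, $I=\emptyset$ and $\nu=\mu_{\mathbf e_1}$. The hypothesis on short vectors is \eqref{other}. After a rotation, this gives \eqref{long} for Lipschitz functions, with the Lipschitz constant as a factor in the error. Letting $\min_bt_b\to\infty$ in \eqref{sand} shows that $F_f$ lies between two $O(e^L)$-Lipschitz functions whose $\mu$-integrals differ by $O(e^{-\alpha L})$. Taking $e^L$ to be a small power of $|v|$ proves the claim.

Let $R$ be large. Let $g\ge0$ be a nonzero smooth function supported where all block norms lie in $[e^{-R-1},e^{-R}]$, and put $F'(\Lambda)=\sum_{v\in\Lambda_{\rm prim}}g(v)$. This function and its local Lipschitz constant lie in $L^2(\mu)$. For $d\ge3$ this follows from Rogers' theorem \cite{Ro} that Siegel transforms of bounded, compactly supported functions are square integrable. For $d=2$ both are bounded. So $\langle F',F'\rangle$ converges absolutely by Lemma~\ref{mix}. By \eqref{unfold},
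\[
\langle F_f,F'\rangle=\frac1{\zeta(d)}\int g(v)\int_\fa\bigl(\mu_{a_wv}(F_f)-\mu(F_f)\bigr)\,dw\,dv .
\]

Put $\mathfrak m(w)=\max_{i,j}\{w_i,-w_j\}$. This function is homogeneous, and positive on $\fa\setminus\{0\}$. On the support of $g$ we have $\log|a_wv|=\mathfrak m(w)-R+O(1)$. By \eqref{short} and \eqref{long}, the inner integrand is
\[
-\mu(F_f)\,\one[\mathfrak m(w)\le R]+O\bigl(e^{-\delta|\mathfrak m(w)-R|}+\one_Q(\tau(v)-w)\bigr).
\]
So the inner integral converges absolutely and equals
\[
-\mu(F_f)\vol\{\mathfrak m\le1\}\,R^D+O(R^{D-1}).
\]
For large $R$ this is nonzero and has the same sign throughout the support of $g$.
\end{proof}

\section{Final Proofs}\label{s:final}

Put $Z_f(T)=S_Tf-P_f(T)$. With $\tilde S$ as in \eqref{tilde}, define
\[
Y_T(u)=T^{-D/2}(\tilde S_{uT}-\E\tilde S_{uT})\qquad(0\le u\le1).
\]
By Theorem~\ref{main}(1) and Proposition~\ref{ties}(2), for any set of at most $T^{2D}$ values of $u$,
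\begin{equation}\label{approx}
\bigl\|\max_u|T^{-D/2}Z_f(uT)-Y_T(u)|\bigr\|_2\ll T^{-1/4}.
\end{equation}
Let $\mathsf B$ be standard Brownian motion.

\begin{lem}\label{gauss}
Let $Y=\sum_lc_lY_T(u_l)$ and $Y^*=\sigma_f\sum_lc_l\mathsf B(u_l^D)$, where $\sum_l|c_l|\le T^{1/10}$. For large $T$ and $s\le(\log T)^{1/4}$, the $s$-th cumulants of $Y$ and $Y^*$ differ by at most $T^{-s/20}$. If $Y^*$ has variance $O(1)$, their $s$-th moments differ by at most $T^{-1/20}$.
\end{lem}

\begin{proof}
Put $W=\log^5T$. By \eqref{regF}, Corollary~\ref{cum} applies to the integrands in \eqref{tilde}. So any joint cumulant of order $s$ of the variables $\tilde S_{T'}$ has absolute value at most
\[
s^s\bigl(CT^D(e^{Cs^2}W)^{Ds}+(CT^D)^se^{-W}\bigr)=T^{D+o(1)},
\]
uniformly for $s\le(\log T)^{1/4}$. For $s\ge3$ we have $D-Ds/2\le-s/6$, which gives the claim.

For $s=2$, it suffices to show that
\[
\Cov(\tilde S_{T_1},\tilde S_{T_2})=\sigma_f^2T_1^D+O(T^{D-1}\log^CT)\qquad(0\le T_1\le T_2\le T).
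\]
Write the covariance as an integral over pairs $t,t+w$. By Corollary~\ref{cum}, we may restrict to $\|w\|\le\log^6T$. Within the stated error, we may then discard the $t$ within $\log^7T$ of a hyperplane $t_b=0$ or $t_j=T_1$. The remaining $t$ that contribute lie in $J^{T_1}$. For them, the two integrands are $F_f(\Lambda^t)$ and $F_f(a_w\Lambda^t)$. By Proposition~\ref{equi}(1), their covariance is $\Cov_\mu(F_f\circ a_w,F_f)+O(1/T)$. Now integrate, using \eqref{decay}.

The claim about moments follows because the $s$-th moment is a sum of at most $s^s$ products of cumulants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
Apply Lemma~\ref{gauss} and the method of moments to $Y_T(1)$, and use \eqref{approx}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
The function $S_Tf$ is $N$-periodic in the entries of $\theta$, so it suffices to argue $\PP$-almost surely. Fix a small $\epsilon>0$ and any $\lambda>1$.

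\textbf{Step 1: A maximal inequality.} Let $\mathcal D_l=2^{-l}\Z\cap[0,1]$, and choose $l_1,l_2$ with $2^{l_1}\asymp T^{1/40}$ and $2^{l_2}\asymp T^D$. Let $s$ be the least even integer exceeding $2\log\log T$, and put $g_s=\|\mathsf B(1)\|_s$. Lemma~\ref{gauss} gives
\[
\|Y_T(u)\|_s\le\sigma_fg_s+T^{-1/(20s)},\qquad\|Y_T(u)-Y_T(u')\|_s\le C|u-u'|^{1/2}g_s+T^{-1/(20s)}.
\]
Join each point of $\mathcal D_{l_1}$ to a point of $\mathcal D_{l_0}$ by one step at each intermediate level. If $l_0$ is a large constant and $T$ is large, we obtain
\begin{align*}
\bigl\|\max_{\mathcal D_{l_1}}|Y_T|\bigr\|_s
&\le2^{(l_0+1)/s}\bigl(\sigma_fg_s+T^{-1/(20s)}\bigr)+\sum_{l_0<l\le l_1}2^{l/s}\bigl(C2^{-l/2}g_s+T^{-1/(20s)}\bigr)\\
&\le(\sigma_f+\epsilon)g_s .
\end{align*}
Since $g_s^s\ll(s/e)^{s/2}$, Markov's inequality gives, for some $\epsilon'>0$,
\[
\PP\Bigl(\max_{\mathcal D_{l_1}}|Y_T|>(\sigma_f+2\epsilon)\sqrt s\Bigr)\ll(\log T)^{-1-\epsilon'}.
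\]

\textbf{Step 2: The upper bound.} If $|u-u'|\le2^{-l_1}$, the cumulant bounds of Lemma~\ref{gauss} give $\E|Y_T(u)-Y_T(u')|^{s'}\ll_{s'}T^{-s'/80}$ for each fixed even $s'$. Take $s'$ large. With probability $1-O(1/T)$, all such increments with $u,u'\in\mathcal D_{l_2}$ are at most $T^{-1/100}$. By \eqref{approx}, outside probability $O(T^{-1/4})$, we may replace $Y_T(u)$ by $T^{-D/2}Z_f(uT)$ on $\mathcal D_{l_2}$ with error at most $T^{-1/8}$. The same holds for the constant function $1$ in place of $f$.

Suppose that $T'$ lies between consecutive points $T_1,T_2$ of $T\mathcal D_{l_2}$. The polynomials vary by $O(1)$ on $[T_1,T_2]$, and
\[
|S_{T'}f-S_{T_1}f|\ll S_{T_2}1-S_{T_1}1=Z_1(T_2)-Z_1(T_1)+O(1)=o(T^{D/2}).
\]
Apply the Borel--Cantelli lemma along $T=\lambda^l$. Almost surely, for all large such $T$,
\[
\sup_{0\le T'\le T}|Z_f(T')|\le(\sigma_f+3\epsilon)\sqrt{2T^D\log\log T}.
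\]
Letting $\epsilon\to0$ and $\lambda\to1$ proves the upper bound.

\textbf{Step 3: The lower bound.} We may assume that $\sigma_f>0$. Put $T=\lambda^M$ and $u_l=\lambda^{l-M}$. For $(1-\frac1{10D})M\le l\le M$, put
\[
Y_l=\frac{Y_T(u_l)-Y_T(u_{l-1})}{\sigma_f\sqrt{u_l^D-u_{l-1}^D}}.
\]
The coefficients here are $O(T^{1/20})$. The Brownian counterparts of the $Y_l$ are independent standard normal variables.

Let $s$ now be the largest even integer at most $(\log T)^{1/4}$, so that $s\asymp M^{1/4}$. For $l\ne l'$, apply Lemma~\ref{gauss} to $c_1Y_l+c_2Y_{l'}$ with $c_1^2+c_2^2=1$, and use Taylor's formula of order $s$. On the disc $|\omega|\le s^{1/4}$, the characteristic function of $(Y_l,Y_{l'})$ differs from $e^{-|\omega|^2/2}$ by
\[
\ll e^{|\omega|}T^{-1/20}+|\omega|^sg_s^s/s!\ll e^{-s}.
\]

Fix a nonzero smooth function $\Psi:\R\to[0,1]$ supported in $[0,1]$. Put $x=\sqrt{2(1-\epsilon)\log M}$ and $\pi_M=\E\Psi(\mathsf B(1)-x)=M^{-1+\epsilon+o(1)}$. Since $\hat\Psi$ decays faster than any power, Fourier inversion gives
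\[
\E\Psi(Y_l-x)=\pi_M+O(M^{-10}),\qquad\E\Psi(Y_l-x)\Psi(Y_{l'}-x)=\pi_M^2+O(M^{-10}).
\]
Thus $\sum_l\Psi(Y_l-x)$ has mean $M^{\epsilon+o(1)}$ and variance at most its mean plus $O(1)$. By Chebyshev's inequality, some $Y_l$ is at least $x$ with probability tending to one as $M\to\infty$.

Together with \eqref{approx}, this shows that almost surely, for infinitely many $l$,
\[
Z_f(\lambda^l)-Z_f(\lambda^{l-1})\ge\sigma_f\sqrt{2(1-2\epsilon)(1-\lambda^{-D})\,\lambda^{lD}\log l}.
\]
Bound $Z_f(\lambda^{l-1})$ by Step~2, and let $\lambda\to\infty$ and $\epsilon\to0$. This proves the lower bound for the plus sign. Replacing $f$ by $-f$ gives the minus sign.
\end{proof}

\end{document}
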